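\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Nb}{\mathcal{N}_{[\,]}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal bracketing inequalities and global ERMs]{Optimal bracketing inequalities and the exact range of rate optimality for global empirical risk minimizers}
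\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to universal constants, the best maximal inequality for the empirical process that follows from an arbitrary condition on the widths of brackets. We also determine the worst-case risk of the global least squares estimator under such a condition. One explicit functional of the widths gives both answers.

For bounded classes with $L_p$ bracketing entropy of order $\eps^{-\alpha}$, this yields the sharp form of a maximal inequality of Han, for all $p\in[1,\infty)$, all $\alpha>0$ and all localization radii. The gain is a power of the sample size whenever $1<p<2$ and $\alpha>p$. For $1\le p\le 2$, least squares attains the rate $n^{-p/(p+\alpha)}$ on every such class if and only if $1/p+1/\alpha>1$. The optimality theorem of Han for set structured models and the suboptimality phenomenon of Birg\'e and Massart correspond to the endpoints $p=1$ and $p=2$.
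\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Consider the regression model
\begin{equation}\label{model}
Y_i=f_0(X_i)+\xi_i,\qquad i=1,\dots,n,
\end{equation}
with i.i.d.\ covariates of law $P$ and, for the moment, independent standard normal errors. The function $f_0$ lies in a class $\F$ of functions bounded by $1$. The least squares estimator (LSE) over all of $\F$ is the basic example of a global empirical risk minimizer (ERM). Suppose that
\begin{equation}\label{poly}
\log\Nb(\eps,\F,L_p(P))\le L\eps^{-\alpha},\qquad 0<\eps\le1 ,
\end{equation}
where $L\ge2$, and take $1\le p\le2$ in this discussion. The $L_2$ entropy of $\F$ is then $O(\eps^{-2\alpha/p})$. Hence the minimax risk in squared $L_2(P)$ loss is $O(n^{-p/(p+\alpha)})$, and it has exactly this order when the $L_2$ entropy has exact order $\eps^{-2\alpha/p}$ \cite{YB99}. Does the LSE attain this rate?

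The question is delicate when $\alpha\ge p$, where the entropy integral may diverge. For $p=2$, Birg\'e and Massart \cite{BM93} showed that a global ERM can be suboptimal. For $p=1$, which covers classes of sets, Han \cite{Han21} showed that optimality persists for all $\alpha>1$. His argument rests on a maximal inequality for general $p$ \cite[Theorem 2.1]{Han21}. For $\alpha>p$ it gives
\begin{equation}\label{han}
\E\sup_{f\in\F}|(\Pn-P)f|\lesssim n^{-1/(\alpha+2-p)} .
\end{equation}

We show that \eqref{han} is sharp only at $p=1$ and $p=2$. Its right side can be replaced by
\begin{equation}\label{rho}
\rho_n(p,\alpha)=
\begin{cases}
n^{-p/(p+\alpha)}, & 1/p+1/\alpha>1,\\
n^{-1/\alpha}\log(en), & 1/p+1/\alpha=1,\\
n^{-1/\alpha}, & 1/p+1/\alpha<1,
\end{cases}
\end{equation}
and by nothing of smaller order. Moreover, for every $\alpha>0$, $\rho_n(p,\alpha)$ is the exact order of the worst-case risk of the LSE under \eqref{poly}. So condition \eqref{poly} guarantees the rate $n^{-p/(p+\alpha)}$ for the LSE precisely when $1/p+1/\alpha>1$.

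These facts are special cases of a result that involves no choice of norm or entropy function. Suppose that $\F$ is covered, for each $k$, by $2^{2^k}$ nested brackets, with pointwise widths $w_k$. The relevant quantity is
\[
\Gamma_n(w;B)=\sum_k\min\big\{B2^k/n,\ K_{2^k/n}(w_k-w_{k+1})\big\},
\]
where $K$ is the $K$-functional of the pair $(L_1,L_2)$ and the sum stops when $2^k$ reaches $n$. The precise definition is \eqref{gamma}. For every set of admissible width sequences we prove matching upper and lower bounds:
\begin{itemize}
\item $B=\infty$ gives the largest possible expected supremum of the empirical process, with no boundedness assumption;
\item $B=1$ gives the largest possible risk of the LSE over a bounded class;
\item intermediate $B$ give the largest possible localized supremum over a bounded class, at all squared radii above that risk.
\end{itemize}
Sharpness always refers to the worst class allowed by the hypothesis. A particular class may behave better.

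\subsection{Related works}
The closest work is \cite{Han21}; Remark \ref{rmk:han} gives a detailed comparison. Bounds for large classes of sets go back to Dudley \cite{Dud82}, and a bound similar to Han's was found independently in \cite{KDR19}. Deb and Mukherjee \cite{DM24} study $L_p$ bracketing for mixing sequences. Ding, Li and Xue \cite{DLX25} treat heavy tails through empirical $L_{1+\kappa}$ and weighted uniform covering numbers, and powers of the entropy other than $1/2$ also occur in their bounds. Wang \cite{Wan26} finds the exact risk of the LSE for specific convex and Lipschitz classes.

Several ideas below are borrowed. Chaining with adaptive truncation is due to Bass \cite{Bas85} and Ossiander \cite{Oss87}; see also \cite{AGOZ88,Pol02}. Levels of cardinality $2^{2^k}$, and truncation heights that vary along the tree, come from Talagrand's generic chaining \cite{Tal21}. The role of $L_1+L_2$ for a single sum of independent variables is classical \cite{JS89}, and localization by a quadratic offset appears in \cite{LRS15}. Our lower bounds superpose hypercubes, as is usual in this subject \cite{Dud82}, and the bad class for the LSE is in the spirit of \cite{BM93}. To our knowledge, the functional $\Gamma_n$, its sharpness for arbitrary widths, and the resulting characterization of the LSE are new.

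\subsection{Organization}
Section \ref{sec:ep} states the results on empirical processes and Section \ref{sec:erm} those on least squares. They are proved in Sections \ref{sec:pf-ep} and \ref{sec:pf-erm}. The Appendix proves two elementary lemmas.

\subsection{Notation}
We write $\Pn$ for the empirical measure, $\G_n=\sqrt n(\Pn-P)$, and $\|\cdot\|_p$ for the $L_p(P)$ norm. The set of measurable $f$ with $|f|\le1$ is $L_\infty(1)$. Put $\F(\sigma)=\{f\in\F:Pf^2\le\sigma^2\}$ and $\F(\infty)=\F$. The bracket $[\ell,u]$ is the set of $f$ with $\ell\le f\le u$ pointwise, and its width is the function $u-\ell$. The least number of brackets with $\|u-\ell\|_p\le\eps$ that cover $\F$ is $\Nb(\eps,\F,L_p(P))$, and $\mathcal N$ denotes covering numbers. Classes are countable indexed families, so repetitions are allowed. Constants in $\lesssim$, $\gtrsim$, $\asymp$ are universal unless a dependence is stated.

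\section{Empirical processes under bracketing conditions}\label{sec:ep}

\subsection{Setup and assumptions}
A \emph{bracketing tree} for $\F$ assigns to each $f\in\F$ nested brackets
\[
[\ell_0,u_0]\supset[\ell_1f,u_1f]\supset[\ell_2f,u_2f]\supset\cdots
\]
that contain $f$, subject to two conditions.
\begin{enumerate}
\item[(T1)] The root $[\ell_0,u_0]$ does not depend on $f$, has integrable endpoints, and contains $0$.
\item[(T2)] For each $k\ge1$, the \emph{history} $(\ell_jf,u_jf)_{j\le k}$ takes at most $2^{2^k}$ values as $f$ ranges over $\F$.
\end{enumerate}
That the root contains $0$ can always be arranged by a translation. A \emph{width sequence} is a sequence $w=(w_k)_{k\ge0}$ of integrable functions with $w_0\ge w_1\ge\dots\ge0$. For each $f$, the widths $\Delta_kf=u_kf-\ell_kf$ form such a sequence $\Delta f$.

Let $\W$ be any nonempty set of width sequences. We say that $\F$ is \emph{of type $\W$} if it has a bracketing tree with $\Delta f\in\W$ for all $f$. An entropy bound in a norm corresponds to a set of the form $\{w:\|w_k\|\le e_k\text{ for all }k\}$. But $\W$ may also involve several norms, tail conditions or pointwise bounds. We want to evaluate
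\[
\mathsf M_n(\W,\sigma)=\sup_{\F\text{ of type }\W}\ \E\sup_{f\in\F(\sigma)}|(\Pn-P)f|,\qquad 0<\sigma\le\infty .
\]

For $t>0$ define, with infima over all decompositions $g=g_1+g_2$,
\[
K_t(g)=\inf\{\|g_1\|_1+\sqrt t\,\|g_2\|_2\},\qquad
T_t(g)=\inf\{\|g_1\|_1+t\|g_2\|_\infty\}.
\]
Throughout the paper $m=\lceil\log_2n\rceil$ and $t_k=2^k/n$, so that $1\le t_m<2$. The \emph{increments} of a width sequence are
\[
D_k=w_k-w_{k+1}\quad(0\le k<m),\qquad D_m=w_m .
\]
For $B\in(0,\infty]$ put
\begin{equation}\label{gamma}
\Gamma_n(w;B)=\sum_{k=0}^m\min\{Bt_k,K_{t_k}(D_k)\},\qquad
\Theta_n(w)=\sum_{k=0}^mT_{t_k}(D_k).
\end{equation}
Let $\Gamma_n(\W;B)$ and $\Theta_n(\W)$ be the suprema over $w\in\W$.

\subsection{Upper and lower bounds}

\begin{theorem}\label{thm:main}
Let $n\ge1$ and let $\W$ be a nonempty set of width sequences.
\begin{enumerate}
\item For every $P$ we have $\mathsf M_n(\W,\infty)\lesssim\Gamma_n(\W;\infty)$, and for $0<\sigma<\infty$,
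\begin{equation}\label{local}
\mathsf M_n(\W,\sigma)\lesssim\inf_{B>0}\Big\{\frac{\sigma^2}{B}+\Gamma_n(\W;B)\Big\}+\Theta_n(\W).
\end{equation}
\item If $P$ is nonatomic, then $\mathsf M_n(\W,\infty)\asymp\Gamma_n(\W;\infty)$.
\item If $P$ is nonatomic, $w_0\le2$ for all $w\in\W$, and $\Gamma_n(\W;1)\le\sigma^2<\infty$, then
\[
\mathsf M_n(\W,\sigma)\asymp\inf_{B\ge1}\Big\{\frac{\sigma^2}{B}+\Gamma_n(\W;B)\Big\}.
\]
\end{enumerate}
All constants are universal.
\end{theorem}

\begin{remark}[Relation to classical bounds]
The inequality $K_t(g)\le\sqrt t\|g\|_2$ recovers the generic chaining form of Ossiander's theorem \cite{Tal21}. If $K_t(g)\le\|g\|_1$ is used from some level on, the sum telescopes to the usual remainder term of a truncated entropy integral. Theorem \ref{thm:main} says that the best mixture of these two estimates is all that the widths can give. It matters that \eqref{gamma} uses increments. If $w_k=\one_A$ for all $k$ and $P(A)=1/n$, then $\Gamma_n(w;\infty)=1/n$, while $\sum_{k\le m}K_{t_k}(w_k)=(m+1)/n$.
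\end{remark}

\subsection{$L_p$ entropy conditions}
Fix $1\le p<\infty$ and put $r=p\wedge2$. Let $H:(0,1]\to[2,\infty)$ be continuous, nonincreasing and unbounded, and consider the condition
\begin{equation}\label{entropy}
\F\subset L_\infty(1),\qquad \log\Nb(\eps,\F,L_p(P))\le H(\eps)\quad(0<\eps\le1).
\end{equation}
Put $h=1\wedge(H/n)$, and let $\eps_n=\eps_{n,p}\in(0,1]$ be the unique solution of $h(\eps)=\eps^p$. Define
\[
R_{n,p}=\int_0^{\eps_n}h(\eps)^{1-1/p}\dd\eps,\qquad
J_{n,p}(\sigma)=
\begin{cases}
\displaystyle\int_{\eps_n}^{\sigma\vee\eps_n}\eps^{p/2-1}\sqrt{h(\eps)}\dd\eps,&p\le2,\\[3mm]
\displaystyle\int_0^{\sigma}\sqrt{h(\eps)}\dd\eps,&p>2.
\end{cases}
\]
Since $h$ is nonincreasing, $R_{n,p}\ge\eps_n^p\ge1/n$.

\begin{theorem}\label{thm:Lp}
Let $n\ge1$ and $0<\sigma\le1$.
\begin{enumerate}
\item If \eqref{entropy} holds and $Pf^2\le\sigma^r$ for all $f\in\F$, in particular if $\|f\|_p\le\sigma$ for all $f\in\F$, then
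\[
\E\sup_{f\in\F}|(\Pn-P)f|\lesssim_p R_{n,p}+J_{n,p}(\sigma).
\]
\item Let $P$ be uniform on $[0,1]$. If $\sigma\ge\eps_n$, there is a finite class that satisfies \eqref{entropy} and $\sup_f\|f\|_p\le\sigma$ for which the reverse inequality holds.
\item If, for some $a>0$, $H(\eps/2)\ge2^aH(\eps)$ for all $\eps$, then \textup{(2)} holds for every $\sigma\in(0,1]$, with a constant that also depends on $a$.
\end{enumerate}
\end{theorem}

Some growth condition is needed in (3). If $H=L$ on $[\sigma,1]$, the expected supremum is at most $4e^L\sigma$, which can be far below $1/n$. Polynomial entropy satisfies the condition, so in that case the answer is complete.

\begin{corollary}\label{cor:poly}
Let $1\le p<\infty$, $\alpha>0$ and $0<\sigma\le1$. Consider all $P$ and all $\F\subset L_\infty(1)$ that satisfy \eqref{poly} and $\sup_f\|f\|_p\le\sigma$. Up to constants depending on $p,\alpha,L$, the largest possible value of $\E\sup_{f\in\F}|\G_n(f)|$ is
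\[
\sqrt n\,\rho_n(p,\alpha)+
\begin{cases}
\sigma^{(r-\alpha)/2},&\alpha<r,\\
\log(e+n\sigma^{2p}),&\alpha=p\le2,\\
\log(e+n\sigma^{2}),&\alpha=2<p,\\
0,&\alpha>r.
\end{cases}
\]
\end{corollary}

\begin{remark}[Comparison with \cite{Han21}]\label{rmk:han}
Under the same hypotheses, \cite[Theorem 2.1(1)]{Han21} gives $\sigma^{(r-\alpha)/2}+n^{-1/2}\sigma^{-\alpha}$ for $\alpha<r$, with the additional term $n^{1/2-1/(\alpha+2-r)}$ for $\alpha>r$.
\begin{enumerate}
\item For $1<p<2$ and $\alpha>p$ we gain a power of $n$. Indeed $1/\alpha>1/(\alpha+2-p)$, and $p(\alpha+2-p)-(p+\alpha)=(p-1)(\alpha-p)>0$.
\item For $p>2$ and $\alpha<2$, the earlier bound is never below $n^{1/2-2/(2+\alpha)}$ in order. We again gain a power of $n$ for small $\sigma$.
\item The critical exponent $\alpha=r$ is now included. For $p=\alpha=1$ and $\sigma=1$, the extremal class in Section \ref{sec:dense} consists of indicators multiplied by $1/2$. Hence the bound $\log n$ for sets in \cite[Remark 2.4]{Han21} cannot be lowered under the entropy bound alone.
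\end{enumerate}
\end{remark}

Parts (2) and (3) of \cite[Theorem 2.1]{Han21} give two-sided bounds for individual classes, when $p=1<\alpha$ or $p=2>\alpha$. These extend as follows.

\begin{corollary}\label{cor:each}
Let $1\le p\le2$, $\alpha\ne p$ and $1/p+1/\alpha>1$. Suppose that $\F\subset L_\infty(1)$ satisfies \eqref{poly} and that
$\log\mathcal N(\delta/2,\F(\delta),L_2(P))\ge L^{-1}\delta^{-2\alpha/p}$ for $0<\delta\le1/L$.
Then for large $n$ and $n^{-p/(p+\alpha)}\le\delta^2\le1$,
\[
\E\sup_{f\in\F(\delta)}|\G_n(f)|\asymp_{p,\alpha,L}\max\big\{\delta^{1-\alpha/p},\,n^{\frac{\alpha-p}{2(\alpha+p)}}\big\}.
\]
The lower bound does not use \eqref{poly}.
\end{corollary}

\section{Rate optimality of global ERMs}\label{sec:erm}

\subsection{General bracketing conditions}
Consider model \eqref{model} with i.i.d.\ pairs $(X_i,\xi_i)$ such that, for some $\kappa>0$,
\begin{equation}\label{noise}
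\E[\xi_1\mid X_1]=0,\qquad \E[e^{|\xi_1|/\kappa}\mid X_1]\le3\quad\text{a.s.}
\end{equation}
By \emph{Gaussian noise} we mean standard normal errors independent of the covariates. An LSE is any measurable minimizer $\widehat f_n$ of $\sum_i(Y_i-f(X_i))^2$ over $\F$. The upper bounds below hold for every $\F$-valued estimator whose residual sum of squares is at most that of $f_0$.

\begin{theorem}\label{thm:lse}
Let $\W$ be a nonempty set of width sequences with $w_0\equiv2$.
\begin{enumerate}
\item If $\F$ is of type $\W$ with root $[-1,1]$ and \eqref{noise} holds, then
\[
\sup_{f_0\in\F}\E_{f_0}\|\widehat f_n-f_0\|_2^2\lesssim_\kappa\Gamma_n(\W;1).
\]
\item Let $P$ be nonatomic and the noise Gaussian. There is a finite class of type $\W$ with root $[-1,1]$, containing $f_0=0$, on which every LSE satisfies $\E_{f_0}\|\widehat f_n-f_0\|_2^2\gtrsim\Gamma_n(\W;1)$.
\end{enumerate}
\end{theorem}

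\subsection{$L_p$ entropy conditions}

\begin{theorem}\label{thm:lseLp}
Let $1\le p<\infty$ and $r=p\wedge2$. Under \eqref{entropy} and \eqref{noise},
\[
\sup_{f_0\in\F}\E_{f_0}\|\widehat f_n-f_0\|_2^2\lesssim_{p,\kappa}
R_{n,r}=\int_0^{\eps_{n,r}}\Big(1\wedge\frac{H(\eps)}n\Big)^{1-1/r}\dd\eps .
\]
For $P$ uniform on $[0,1]$, Gaussian noise and each $n$, the reverse inequality holds for some finite class that satisfies \eqref{entropy}.
\end{theorem}

\begin{corollary}\label{cor:iff}
Let the noise be Gaussian. The worst-case risk of the LSE over classes $\F\subset L_\infty(1)$ that satisfy \eqref{poly} has order $\rho_n(r,\alpha)$. It is $O(n^{-r/(r+\alpha)})$ if and only if $1/r+1/\alpha>1$.

If $1/r+1/\alpha\le1$, there is a single class, satisfying \eqref{poly} for some $L$, on which the ratio of the maximal risk of the LSE to the minimax risk is unbounded in $n$.
\end{corollary}

\begin{remark}[Sets]
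For $p=1$ we have $R_{n,1}=\eps_{n,1}$. Thus the LSE attains the rate given by the equation $H(\eps)=n\eps$, whatever the shape of $H$. In particular, the restriction $\alpha\ne1$ can be removed from the results of \cite{Han21} on image and edge estimation.
\end{remark}

\begin{remark}[Monotone functions]
Intermediate values of $p$ arise naturally. Under the uniform law, bounded monotone functions on $[0,1]^d$ satisfy \eqref{poly} with the sharp exponent $\alpha=\max\{d,(d-1)p\}$ when $p\ne d/(d-1)$ \cite{GW07}. Let $d\ge3$. As $p\uparrow d/(d-1)$, Corollary \ref{cor:iff} gives the risk bound $O(n^{-1/d+\eta})$ for every $\eta>0$. No choice of $p$ in \eqref{han} does so. The optimal exponent $1/d$ is known from arguments that use the order structure \cite{HWCS19,Han21}. Here it follows from entropy alone.
\end{remark}

\section{Proofs for Section \ref{sec:ep}}\label{sec:pf-ep}

\subsection{Preliminaries}
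Let $\phi(x)=x\wedge x^2$ for $x\ge0$. For integrable $g\ge0$ with $Pg>0$, the map $b\mapsto P\phi(g/b)$ is continuous and decreases strictly from $\infty$ to $0$. Let $b_t(g)$ be the solution of $P\phi(g/b)=t$, and put $b_t(g)=0$ if $Pg=0$.

\begin{lemma}\label{lem:K}
The functional $K_t$ is homogeneous, and nondecreasing on nonnegative functions. For integrable $g\ge0$:
\begin{enumerate}
\item $K_t(g)/2\le t\,b_t(g)\le2K_t(g)$.
\item $T_t(g)\le\min\{2K_t(g),\,t\|g\|_\infty\}$.
\item $T_t(g)\le2t^{1-1/p}\|g\|_p$ for $p\ge1$, and $K_t(g)\le2t^{1-1/p}\|g\|_p$ for $1\le p\le2$.
\item $K_t(g)\ge\min\{1,\sqrt{t/P(A)}\}\,P(g\one_A)$ whenever $P(A)>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
See the Appendix.
\end{proof}

By (2), if $w_0\le2$ then
\begin{equation}\label{theta}
\Theta_n(w)\le2\Gamma_n(w;1).
\end{equation}

\begin{lemma}\label{lem:tree}
\textup{(1)} If $\F$ has a bracketing tree with $\Delta_kf\le w_k$ for all $k$ and $f$, where $w$ is a width sequence, then $\F$ is of type $\{w\}$, with the same $\ell_0$.

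\textup{(2)} Let $\F$ be of type $\W$. Let $\psi(x,y)\ge0$ be measurable, $1$-Lipschitz in $y\in[\ell_0(x),u_0(x)]$, and zero at some point of this interval for each $x$. Then $\{\psi(\cdot,f(\cdot)):f\in\F\}$ is of type $\W$, with a root whose lower endpoint is $0$.
\end{lemma}
\begin{proof}
Let $[\ell'_k,u'_k]$ be nested brackets of widths at most $w_k$. Put $\ell''_0=\ell'_0$ and $\ell''_k=\max\{\ell''_{k-1},u'_k-w_k\}$. By induction, the brackets $[\ell''_k,\ell''_k+w_k]$ are nested and contain $[\ell'_k,u'_k]$. They depend only on the data up to level $k$. This proves (1). For (2), apply the same construction with $w=\Delta f$ to the images of $[\ell_kf,u_kf]$ under $\psi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}-(1)}
The next proposition is the source of all our upper bounds. In it, $P$ and $\Pn$ also act on functions of the pair $(X,\xi)$.

\begin{proposition}\label{prop:chain}
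Let $\F$ be of type $\W$ with $\ell_0=0$. Let $(X_i,\xi_i)$ be i.i.d.\ with $\E[e^{|\xi_1|}\mid X_1]\le3$. Fix $B\in(0,\infty]$ and put $S=\Gamma_n(\W;B)+\Theta_n(\W)$. There is a random variable $Z\ge0$ with $\E Z\lesssim S$ such that, almost surely,
\[
|(\Pn-P)(\xi f)|\le\frac6B\,Pf^2+Z\qquad\text{for all }f\in\F .
\]
The first term on the right is omitted if $B=\infty$.
\end{proposition}

\begin{proof}
If $S=0$ then $u_0=0$ a.s., so we may assume $0<S<\infty$. In Steps 1--3 we fix $f$ and suppress it from the notation. Let $D_k$ be the increments of $\Delta f$, so that $\Delta_k=\sum_{j=k}^mD_j$.

\emph{Step 1: a height for each increment.} Put
\[
\beta_k=\min\{b_{t_k}(D_k),\ B+2T_{t_k}(D_k)/t_k\}.
\]
We claim that
\begin{gather}
\sum_{k\le m}t_k\beta_k\le2S,\qquad P(D_k\one_{D_k>\beta_k})\le t_k\beta_k,\label{beta1}\\
\beta_k<B\ \Longrightarrow\ P\big(D_k\wedge(D_k^2/b)\big)\le t_k\beta_k\ \text{ for all positive }b\ge\beta_k.\label{beta2}
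\end{gather}
The first inequality follows from Lemma \ref{lem:K}(1). If $\beta_k=b_{t_k}(D_k)$, the other two follow from the definition of $b_t$. Otherwise $\beta_k\ge B$ and $T_{t_k}(D_k)<t_k\beta_k/2$. We can then write $D_k=g_1+g_2$ with $\|g_1\|_1\le t_k\beta_k/2$ and $\|g_2\|_\infty\le\beta_k/2$. On $\{D_k>\beta_k\}$ we have $D_k\le2|g_1|$ a.s., which gives \eqref{beta1}.

\emph{Step 2: truncation heights with few possible values.} Note that $2\sum_j\beta_j\le4nS$, because $t_j\ge1/n$. Let $b_k$ be the smallest element of $\{4nS2^{-i}:i=0,\dots,2k\}$ that is at least $2\sum_{j\ge k}\beta_j$. Then $b_k\le4\sum_{j\ge k}\beta_j+4nS4^{-k}$. Since $\sum_{k\le j}t_k\le2t_j$,
\begin{equation}\label{bsum}
\sum_{k\le m}t_kb_k\le24S .
\end{equation}
As $f$ varies, $b_k$ takes at most $2k+1$ values. In particular $b_0$ does not depend on $f$.

\emph{Step 3: stopping the chain.} Let $\tau(x)$ be the first $k<m$ with $\Delta_k(x)>b_k$, and let $\tau(x)=m$ if there is none. For $0\le k<m$ put
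\[
g_k=(\ell_{k+1}-\ell_k)\one_{k<\tau},\qquad g_k'=\Delta_{k+1}\one_{\tau=k+1}.
\]
Then $0\le g_k\le D_k\wedge b_k$ and $0\le g_k'\le b_k$. Moreover
\begin{equation}\label{decomp}
0\le f-\sum_{k<m}g_k\le\Delta_\tau=\Delta_0\one_{\tau=0}+\sum_{k<m}g'_k .
\end{equation}
On $\{\tau=k\}$ with $k<m$ we have $\sum_{j\ge k}\beta_j<\Delta_k/2$. So the increments with $D_j>\beta_j$ make up at least half of $\Delta_k$, and $\Delta_k\le2\sum_jD_j\one_{D_j>\beta_j}$. Also $P\Delta_m\le\beta_m+t_m\beta_m\le4S$ by \eqref{beta1}. Hence
\begin{equation}\label{rem}
P\Delta_\tau\le8S.
\end{equation}
If $\beta_k<B$, then $Pg_k^2/b_k\le t_k\beta_k$ by \eqref{beta2}. For the other levels $b_k\ge B$. Since $\sum_kg_k^2\le f^2$, we obtain
\begin{equation}\label{var}
\sum_{k<m}Pg_k^2/b_k\le B^{-1}Pf^2+2S .
\end{equation}

\emph{Step 4: a union bound.} Let $0\le g\le b$ and $\zeta\in\{\xi,-\xi,|\xi|\}$, and put $V=\zeta g/(2b)$. Since $x^2\le8e^{|x|/2}$,
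\[
e^V\le1+V+\tfrac12V^2e^{|V|}\le1+V+(g/b)^2e^{|\xi|}.
\]
Thus $\E e^{V-\E V}\le\exp(3Pg^2/b^2)$, and Markov's inequality gives
\[
\Prob\big((\Pn-P)(\zeta g)>6Pg^2/b+2st_kb\big)\le e^{-s2^k},\qquad s>0 .
\]
The triple $(g_k,g_k',b_k)$ is determined by the history at level $k+1$ and by $b_0,\dots,b_{k+1}$. As $f$ varies, it takes at most $2^{2^{k+1}}\prod_{j\le k+1}(2j+1)\le e^{C2^k}$ values. Summing over these values and over $k$, we find a random variable $U\ge0$ with $\E U\lesssim1$ such that, for all $f$ and all $k<m$,
\begin{align*}
|(\Pn-P)(\xi g_k)|&\le6Pg_k^2/b_k+2Ut_kb_k,\\
\Pn(|\xi|g'_k)&\le8Pg_k'+2Ut_kb_k .
\end{align*}
In the second line we used $g_k'\le b_k$ and $\E[|\xi|\mid X]\le2$. By \eqref{bsum}--\eqref{var},
\begin{align*}
|(\Pn-P)(\xi f)|&\le\sum_{k<m}|(\Pn-P)(\xi g_k)|+(\Pn+P)(|\xi|\Delta_\tau)\\
&\le6B^{-1}Pf^2+CS(1+U)+\Pn(|\xi|\Delta_0\one_{\tau=0}).
\end{align*}
The last term does not depend on $f$, and its mean is at most $16S$ by \eqref{rem}.
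\end{proof}

To prove Theorem \ref{thm:main}(1), apply Lemma \ref{lem:tree}(2) with $\psi(x,y)=y_+$ and $\psi(x,y)=y_-$. Then apply Proposition \ref{prop:chain} to both classes, with $\xi\equiv1$. Finite $B$ gives \eqref{local}. The choice $B=\infty$ gives the global bound, since $\Theta_n(w)\le2\Gamma_n(w;\infty)$. \qed

\subsection{Proof of Theorem \ref{thm:main}-(2) and (3)}

\begin{lemma}\label{lem:cell}
Let $g\ge0$ be integrable, with $P(g>0)\le1/2$ and $P\phi(g/b)\ge1/(2n)$. Then $\E\big((\Pn-P)g\big)_+\gtrsim b/n$.
\end{lemma}
\begin{proof}
See the Appendix.
\end{proof}

\begin{proposition}\label{prop:cube}
Let $P$ be nonatomic and let $w$ be a width sequence. Assume either $B=\infty$, or $1\le B<\infty$ and $w_0\le2$. There are a function $0\le F\le w_0$ and a finite class $\F_0\subset[0,F]$ containing $0$ with the following properties.
\begin{enumerate}
\item $\F_0$ has a bracketing tree with root $[0,F]$, widths at most $w_k$, and at most $2^{2^k-1}$ histories at level $k$.
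\item $\E\max_{f\in\F_0}(\Pn-P)f\gtrsim\Gamma_n(w;B)$.
\item If $B<\infty$, then $PF^2\lesssim B\,\Gamma_n(w;B)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $a_k=\min\{Bt_k,K_{t_k}(D_k)\}$ and $\Gamma=\sum_ka_k$. We may assume $\Gamma>0$. Choose $\lambda_k\in[0,1]$ so that $d_k=\lambda_kD_k$ has $K_{t_k}(d_k)=a_k$. Take $d_k=0$ if $a_k=0$ or $k>m$, and let $F=\sum_kd_k$.

Suppose $a_k>0$, and let $\beta_k=b_{t_k}(d_k)$. The measure $\phi(d_k/\beta_k)\dd P$ is nonatomic and has total mass $2^k/n$. Split the space into two sets of $P$-probability $1/2$. One of them carries at least half of this mass. Partition it into sets $A_{k,1},\dots,A_{k,2^k}$, each of mass at least $1/(2n)$. Define
\[
\F_0=\Big\{\sum_kd_k\one_{S_k}:\ S_k\text{ is a union of some of the }A_{k,i}\Big\}.
\]
The brackets $\ell_k=\sum_{j<k}d_j\one_{S_j}$, $u_k=\ell_k+\sum_{j\ge k}d_j$ give (1). Each set $A_{k,i}$ can be included or omitted freely. So Lemmas \ref{lem:cell} and \ref{lem:K}(1) give
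\[
\E\max_{f\in\F_0}(\Pn-P)f=\sum_{k,i}\E\big((\Pn-P)(d_k\one_{A_{k,i}})\big)_+
\gtrsim\sum_kt_k\beta_k\ge\Gamma/2 .
\]

For (3), write $d_k=d_k'+d_k''$ with $\|d_k'\|_1+\sqrt{t_k}\|d_k''\|_2\le2a_k$. Since $F\le2$,
\[
F\le\Big(2\wedge\sum_k|d'_k|\Big)+\sum_k|d_k''| .
\]
The first term has second moment at most $4\Gamma\le4B\Gamma$. The second has $L_2$ norm at most
\[
2\sum_k\frac{a_k}{\sqrt{t_k}}\le2\sum_{t_k\le\Gamma/B}B\sqrt{t_k}+2\sqrt{B/\Gamma}\sum_ka_k\lesssim\sqrt{B\Gamma}.\qedhere
\]
\end{proof}

By Lemma \ref{lem:tree}(1), $c\F_0$ is of type $\{w\}$ for every $c\in(0,1]$. Taking $B=\infty$ proves Theorem \ref{thm:main}(2).

The upper bound in (3) follows from \eqref{local} and \eqref{theta}. For the lower bound we may assume $\Gamma_n(\W;1)>0$. The map $B\mapsto B\Gamma_n(\W;B)$ is continuous and tends to infinity, so it equals $\sigma^2$ for some $B\ge1$. Choose $w\in\W$ with $\Gamma_n(w;B)\ge\Gamma_n(\W;B)/2$. For a small universal $c$, all members of $c\F_0$ have $L_2$ norm at most $\sigma$. Hence
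\[
\mathsf M_n(\W,\sigma)\gtrsim\Gamma_n(\W;B)=\tfrac12\{\sigma^2/B+\Gamma_n(\W;B)\}.
\]
This completes the proof of Theorem \ref{thm:main}. \qed

\subsection{Proof of Theorem \ref{thm:Lp}-(1)}\label{sec:Lpupper}
In the proofs of Theorem \ref{thm:Lp}, constants may depend on $p$. Let $e_k=\inf\{\eps\in(0,1]:H(\eps)\le2^{k-2}\}$, with $\inf\emptyset=1$. For $k\ge1$, cover $\F$ by at most $2^{2^{k-1}}$ brackets of $L_p$ size at most $2e_k$. If the set defining $e_k$ is empty, use the single bracket $[-1,1]$. Successive intersections give a bracketing tree with root $[-1,1]$. So $\F$ is of type
\[
\W=\{w:\ w_0\equiv2,\ \|w_k\|_p\le2e_k\text{ for all }k\}.
\]
All sums below are over $k\le m$. If $\eps<e_k$, then $t_k\le4h(\eps)$. Therefore
\begin{equation}\label{count}
t_k>4h(\eps)\ \Longrightarrow\ e_k\le\eps,\qquad\quad
\sum_kt_k^\theta\one_{\eps<e_k}\lesssim_\theta h(\eps)^\theta\quad(\theta>0).
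\end{equation}

Fix $w\in\W$ and let $I=\{k:t_k>4\eps_n^p\}$. Then $e_k\le\eps_n$ for $k\in I$. We claim that
\begin{equation}\label{fine}
\sum_{k\in I}t_k^{1-1/p}\|D_k\|_p\lesssim R_{n,p}.
\end{equation}
For $p>1$, use $\|D_k\|_p\le2\int_0^{\eps_n}\one_{\eps<e_k}\dd\eps$ and \eqref{count}. For $p=1$, the sum telescopes and is at most $2\eps_n=2R_{n,1}$. We also have $\sum_{k\notin I}t_k\le8\eps_n^p\le8R_{n,p}$. So Lemma \ref{lem:K}(2),(3) give $\Theta_n(w)\lesssim R_{n,p}$.

If $p\le2$, we may replace $\sigma$ by $\sigma\vee\eps_n$. We apply \eqref{local} with squared radius $\sigma^r$ and $B=\sigma^{r/2}/\sqrt{h(\sigma)}$. Put
\[
A=\sigma^r/B=\sigma^{r/2}\sqrt{h(\sigma)} .
\]
Monotonicity of $h$ gives $A\le\eps_n^p+J_{n,p}(\sigma)$. The levels with $t_k\le4h(\sigma)$ contribute at most $8Bh(\sigma)=8A$ to $\Gamma_n(w;B)$. At all remaining levels $e_k\le\sigma$.

If $p>2$, the remaining levels contribute at most
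\[
2\sum_k\sqrt{t_k}\int_0^\sigma\one_{\eps<e_k}\dd\eps\lesssim J_{n,p}(\sigma).
\]
If $p\le2$, those in $I$ contribute $\lesssim R_{n,p}$, by \eqref{fine} and Lemma \ref{lem:K}(3). For those outside $I$, the bound $D_k\le2$ gives
\[
K_{t_k}(D_k)\le2\sqrt{t_k}\,e_k^{p/2}
\le2\sqrt{t_k}\Big(\eps_n^{p/2}+\int_{\eps_n}^\sigma\eps^{p/2-1}\one_{\eps<e_k}\dd\eps\Big).
\]
By \eqref{count}, these terms sum to $\lesssim\eps_n^p+J_{n,p}(\sigma)$. This proves (1).

For later use, note that $p\le2$ and $\sigma=\eps_n$ give $B=1$. Hence
\begin{equation}\label{B1}
\Gamma_n(\W;1)\lesssim R_{n,p}\qquad(1\le p\le2).
\end{equation}

\subsection{Proof of Theorem \ref{thm:Lp}-(2)}\label{sec:dense}
Let $s$ range over a set of numbers of the form $2^j\eps_n\le\sigma$, $j\in\mathbb Z$. Suppose we have functions $g_s\ge0$ with $\|g_s\|_p\le s$ and $\sum_sg_s\le2$. Define
\[
k(s)=m\wedge\big(\lfloor\log_2H(s)\rfloor-1\big),\qquad
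w_k=\frac12\sum_{s:\,k(s)\ge k}g_s .
\]
Then $w_0\le1$, $\|w_0\|_p\le\sigma$, and
\begin{equation}\label{tk}
h(s)/4\le t_{k(s)}\le2h(s).
\end{equation}
Given $\eps\in(0,1]$, let $k=\lfloor\log_2H(\eps)\rfloor\ge1$. Only scales $s<\eps$ occur in $w_k$. So $\|w_k\|_p\le\eps$, while $2^{2^k}\le e^{H(\eps)}$. Consequently, \eqref{entropy} holds for every class in $L_\infty(1)$ that has a tree with widths at most $w_k$ for $k\ge1$.

We use three choices of $g_s$. In each case the stated bound follows from Lemma \ref{lem:K}(4) and \eqref{tk}.
\begin{enumerate}
\item[(a)] For $s\le\eps_n$, let $g_s=s\,h(s)^{-1/p}\one_{[0,h(s)]}$, which is at most $s/\eps_n$. Then $K_{t_{k(s)}}(g_s)\gtrsim s\,h(s)^{1-1/p}$.
\item[(b)] For $p\le2$ and $\eps_n\le s\le\sigma$, let the $g_s$ be indicators of disjoint sets of measure $s^p/2$. Since $h(s)\le s^p$, we get $K_{t_{k(s)}}(g_s)\gtrsim s^{p/2}h(s)^{1/2}$.
\item[(c)] For $s\le\sigma$, let $g_s\equiv s$. Then $K_{t_{k(s)}}(g_s)\gtrsim s\,h(s)^{1/2}$. This choice does not require $\sigma\ge\eps_n$.
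\end{enumerate}
Each bound has the form $s^\gamma h(s)^\theta$ with $\gamma\ge1/2$ and $0\le\theta\le1$. Among the scales with a given value of $k(s)$, $h(s)$ varies by a factor of at most $8$. So the sum of $s^\gamma h(s)^\theta$ over these scales is comparable to the term with the largest $s$. Since $D_{k(s)}\ge g_s/2$, it follows that
\begin{equation}\label{scales}
\Gamma_n(w;\infty)\gtrsim\sum_ss^\gamma h(s)^\theta .
\end{equation}
The same argument proves \eqref{scales} for $\Gamma_n(w;1)$ if $s^\gamma h(s)^\theta\le h(s)$ for all $s$.

Compare each term of \eqref{scales} with the integral over $[s,2s]\cap(0,1]$. The sum is at least $R_{n,p}$ in case (a). It is at least $J_{n,p}(\sigma)$ in case (b), and in case (c) when $p>2$. Now apply Proposition \ref{prop:cube} with $B=\infty$, and take the better of the two relevant classes. \qed

\subsection{Proof of Theorem \ref{thm:Lp}-(3)}
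Let $\sigma<\eps_n$. The term $J_{n,p}(\sigma)$ vanishes if $p\le2$, and is attained by (c) if $p>2$. It remains to attain $R_{n,p}$ with functions of arbitrarily small norm.

For $j\ge0$ put $s_j=2^{-j}\eps_n$ and $M_j=\lfloor nh(s_j)\rfloor\ge nh(s_j)/2$. Let
\[
v=\sum_{j\ge0}s_j(M_j/n)^{-1/p}\one_{[0,M_j/n)} .
\]
Then $v\le4$, $\|v\|_p\le2$ and $Pv\ge R_{n,p}/2$. Divide $[0,1)$ into $n$ equal cells, and each cell into $2^Q$ equal intervals. Let $\F$ consist of the functions $v\one_A$, where $A$ is a union of one interval from each cell. Since $v$ is constant on cells, $\|v\one_A\|_p\le2^{1-Q/p}\le\sigma$ for large $Q$. Choosing an interval that contains a sample point in every occupied cell gives
\[
\E\max_{f\in\F}(\Pn-P)f\ge(1-e^{-1}-2^{-Q})Pv\gtrsim R_{n,p}.
\]

We now bound the entropy. Fix an integer $l\ge0$, and for the $i$th cell put
\[
q_i=\lceil2p\rceil\max\{(l-j)_+:\ M_j\ge i\}.
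\]
If $q_i\ge Q$, record the chosen interval itself. Otherwise record the dyadic part of the cell, of relative length $2^{-q_i}$, that contains it. The record determines a bracket whose width is at most $v$ and is supported on a fraction at most $2^{-q_i}$ of cell $i$. Its $L_p$ size is therefore at most $\sum_js_j4^{-(l-j)_+}\le3s_l$. The logarithm of the number of records is at most
\[
\sum_iq_i\le\lceil2p\rceil\sum_{j<l}(l-j)H(s_j)\le C_{p,a}H(s_l),
\]
by the growth condition. For $l=0$ there is only one record.

Choose an integer $i_0\ge0$ with $2^{ai_0}\ge C_{p,a}$, and put $\lambda=2^{-i_0}/6$. Given $\eps\in(0,1]$, let $l$ be the least index with $3\lambda s_l\le\eps$. If $l\ge1$, then $\eps<2^{-i_0}s_l$, so $H(\eps)\ge C_{p,a}H(s_l)$. Thus $\lambda\F$ satisfies \eqref{entropy}, and it is the required class. \qed

\subsection{Proofs of Corollaries \ref{cor:poly} and \ref{cor:each}}
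Here constants may depend on $p,\alpha,L$.

\begin{proof}[Proof of Corollary \ref{cor:poly}]
Apply Theorem \ref{thm:Lp} with $H(\eps)=L\eps^{-\alpha}$. We may assume $n>L$. Then $\eps_n=(L/n)^{1/(p+\alpha)}$, and $h=1$ exactly on $(0,\eta]$, where $\eta=(L/n)^{1/\alpha}$. Hence
\[
R_{n,p}=\eta+(L/n)^{1-1/p}\int_\eta^{\eps_n}\eps^{-\alpha(1-1/p)}\dd\eps\asymp\rho_n(p,\alpha).
\]
For $p\le2$ we have $\sqrt nJ_{n,p}(\sigma)\asymp\int_{\eps_n}^{\sigma\vee\eps_n}\eps^{(p-\alpha)/2-1}\dd\eps$ and $\eps_n^{(p-\alpha)/2}\lesssim\sqrt nR_{n,p}$. For $p>2$ we have $\sqrt nJ_{n,p}(\sigma)\asymp\sqrt n(\sigma\wedge\eta)+\int_\eta^{\sigma\vee\eta}\eps^{-\alpha/2}\dd\eps$ and $\eta^{1-\alpha/2}\asymp\sqrt n\eta\le\sqrt nR_{n,p}$. Evaluating these integrals gives the four cases.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:each}]
The upper bound is Theorem \ref{thm:Lp}(1) with $\sigma=\delta^{2/p}$. For the lower bound we use Rademacher minoration, in the spirit of \cite{GK06}. By \cite[Theorem 6.4.1]{Tal21}, if $N$ vectors in $[-1,1]^n$ are $A$-separated in Euclidean norm, the expected maximum of their Rademacher sums is $\gtrsim\min\{A\sqrt{\log N},A^2\}$.

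Let $\delta_n=n^{-p/(2(p+\alpha))}$, let $\delta_0$ be a small constant, and take $\delta_n\le s\le\delta\wedge\delta_0$. Then $s^{-2\alpha/p}\le ns^2$. For a small constant $c>0$, the class $\F(s)$ contains $N=\lceil\exp(cs^{-2\alpha/p})\rceil$ functions that are $s/2$-separated in $L_2(P)$. By the Chernoff bound, each pair $f,g$ satisfies $\Pn(f-g)^2\ge s^2/8$, except with probability at most $e^{-ns^2/128}$. If $c$ and then $\delta_0$ are small enough, all pairs do so with probability at least $1/2$. Minoration, desymmetrization and $|Pf|\le s$ now give
\[
\E\sup_{f\in\F(\delta)}|\G_n(f)|\ge c's^{1-\alpha/p}-s\gtrsim s^{1-\alpha/p},
\]
after a further reduction of $\delta_0$. Take $s=\delta\wedge\delta_0$ if $\alpha<p$, and $s=\delta_n$ if $\alpha>p$.
\end{proof}

\section{Proofs for Section \ref{sec:erm}}\label{sec:pf-erm}

\subsection{Proof of Theorem \ref{thm:lse}}
(1) Put $g=\widehat f_n-f_0$. Comparing residual sums of squares gives $\Pn g^2\le2\Pn(\xi g)$. Since the errors are conditionally centered,
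\[
Pg^2\le2|(\Pn-P)(\xi g)|+|(\Pn-P)g^2| .
\]
Lemma \ref{lem:tree}(2) applies to the three functions $(y-f_0(x))_+$, $(y-f_0(x))_-$ and $(y-f_0(x))^2/4$. Use Proposition \ref{prop:chain} with multiplier $\xi/\kappa$ for the first two classes and multiplier $1$ for the third. As $|g|\le2$, we get
\[
Pg^2\le\frac{12\kappa+6}{B}Pg^2+Z,\qquad \E Z\lesssim_\kappa\Gamma_n(\W;B)+\Theta_n(\W).
\]
Take $B=24\kappa+12$. The claim follows from $\Gamma_n(\W;B)\le B\Gamma_n(\W;1)$ and \eqref{theta}.

(2) Choose $w\in\W$ with $\Gamma:=\Gamma_n(w;1)\ge\Gamma_n(\W;1)/2$. By Lemma \ref{lem:K}(4), $\min\{t_k,K_{t_k}(D_k)\}\ge PD_k/(2n)$. Since $\sum_kD_k=2$, this gives $1/n\le\Gamma\le4$. Let $\F_0$ and $F$ be as in Proposition \ref{prop:cube} with $B=1$, and put
\[
V=\max_{f\in\F_0}\Pn(\xi f)\ge0 .
\]
Symmetrization, Jensen's inequality in $|\xi_i|$, and the fact that $0\in\F_0$ give $\E V\gtrsim\E\max_f|(\Pn-P)f|\gtrsim\Gamma$. By the Efron--Stein inequality, $\operatorname{Var}V\le2PF^2/n\lesssim\Gamma^2$. The Paley--Zygmund inequality then shows that $V\gtrsim\Gamma$ with probability bounded below. Together with Markov's inequality, this yields universal $c_0,C_0,q>0$ such that, with probability at least $q$,
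\begin{equation}\label{event}
V\ge c_0\Gamma,\qquad \Pn F^2\le C_0\Gamma,\qquad|\Pn\xi|\le C_0\sqrt\Gamma .
\end{equation}

For constants $\gamma,\theta\in(0,1/4]$ put $\delta=\theta\sqrt\Gamma$ and
\[
\F=\{0\}\cup\{\delta+\gamma f:f\in\F_0\}\subset L_\infty(1).
\]
Take the root $[-1,1]$. At levels $k\ge1$, use $[0,0]$ for the zero function and the rescaled brackets of $\F_0$ for the others. There are at most $1+2^{2^k-1}\le2^{2^k}$ histories. So $\F$ is of type $\{w\}$ by Lemma \ref{lem:tree}(1).

When $f_0=0$, the LSE maximizes $\mathbb M(f)=2\Pn(\xi f)-\Pn f^2$. On the event \eqref{event},
\begin{equation}\label{gain}
\max_{f\in\F}\mathbb M(f)\ge(2\gamma c_0-2C_0\gamma^2-2C_0\theta-2\theta^2)\Gamma\ge\gamma c_0\Gamma,
\end{equation}
if first $\gamma$ and then $\theta$ are chosen small. Since $\mathbb M(0)=0$, on this event $\widehat f_n\ge\delta$ everywhere. The risk is therefore at least $q\theta^2\Gamma$. \qed

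\subsection{Proof of Theorem \ref{thm:lseLp}}
Condition \eqref{entropy} implies the same condition with $r$ in place of $p$. So the upper bound follows from Theorem \ref{thm:lse}(1) and \eqref{B1}.

For the lower bound we use the width sequences of Section \ref{sec:dense}. If $p\le2$, take choice (a) with $\sigma=\eps_n$. There $s\,h(s)^{1-1/p}\le h(s)$. If $p>2$, take choice (c) with $\sigma=\eps_{n,2}$. There $s\,h(s)^{1/2}\le h(s)$. In both cases \eqref{scales} holds for $\Gamma_n(w;1)$, and gives $\Gamma_n(w;1)\gtrsim_pR_{n,r}$. Replacing $w_0$ by $2$ only increases $\Gamma_n(w;1)$ and leaves the levels $k\ge1$ unchanged. Hence the class given by Theorem \ref{thm:lse}(2) satisfies \eqref{entropy} and has the required risk. \qed

\subsection{Proof of Corollary \ref{cor:iff}}
The first two assertions follow from Theorem \ref{thm:lseLp} and $R_{n,r}\asymp\rho_n(r,\alpha)$.

For the last, let $\F^{(n)}$ be the class just constructed for sample size $n$. Write $\Gamma^{(n)}$ and $\delta^{(n)}$ for the corresponding $\Gamma$ and $\delta$, and $E_n\le1$ for the envelope of $\F^{(n)}$. The upper and lower risk bounds give $\Gamma^{(n)}\asymp\rho_n(r,\alpha)$. Hence $\delta^{(n)}\to0$ and $PE_n^2\lesssim\Gamma^{(n)}\to0$, so that $\|E_n\|_p\to0$. Choose $n_1<n_2<\cdots$ such that $\delta^{(n_i)}$ decreases and $\|E_{n_{i+1}}\|_p\le2^{-i}/n_i$. Let $\F=\bigcup_i\F^{(n_i)}$.

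The classes with index $j>i$ lie in the bracket $[0,\bar E_i]$, where $\bar E_i=\sup_{j>i}E_{n_j}$ and $\|\bar E_i\|_p\le2^{1-i}/n_i$. Thus
\[
\Nb(\eps,\F,L_p(P))\le1+\lceil\log_2(2/\eps)\rceil e^{L\eps^{-\alpha}},
\]
and \eqref{poly} holds with a larger $L$.

Let $f_0=0$. On the classes with $j>i$ we have $\mathbb M\le2\Pn(|\xi|\bar E_i)$. This tends to $0$ a.s.\ as $i\to\infty$, so an LSE exists a.s. At sample size $n=n_i$ its mean is $O(2^{-i}/n_i)=o(\Gamma^{(n_i)})$. By \eqref{gain}, with probability at least $q-o(1)$ the LSE is a nonzero member of one of the first $i$ classes. It is then at least $\delta^{(n_i)}$ everywhere. So the risk is $\gtrsim\rho_{n_i}(r,\alpha)$. The minimax risk is $O(n^{-r/(r+\alpha)})$ \cite{YB99}, which is $o(\rho_n(r,\alpha))$ when $1/r+1/\alpha\le1$. \qed

\appendix
\section{Proof of technical lemmas}

\begin{proof}[Proof of Lemma \ref{lem:K}]
Homogeneity is clear. If $0\le g\le g'$, multiply a decomposition of $g'$ by $g/g'$, with $0/0=0$. This shows $K_t(g)\le K_t(g')$. We may now assume $Pg>0$.

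(1) For $b=b_t(g)$ we have $P(g\one_{g>b})\le tb$ and $P(g^2\one_{g\le b})\le tb^2$. So $K_t(g)\le2tb$. Conversely, let $g=g_1+g_2$, $A=\|g_1\|_1+\sqrt t\|g_2\|_2$ and $b=2A/t$. Since $\phi(x+y)\le2x+4y^2$ for $x,y\ge0$,
\[
P\phi(g/b)\le t\big(\|g_1\|_1/A+t\|g_2\|_2^2/A^2\big)\le t .
\]
Thus $b_t(g)\le2A/t$.

(2) Given $g=g_1+g_2$, split $g_2$ according to whether $|g_2|$ exceeds $\|g_2\|_2/\sqrt t$. This gives $T_t(g)\le\|g_1\|_1+2\sqrt t\|g_2\|_2$. The other bound is immediate.

(3) Split $g$ at $c=t^{-1/p}\|g\|_p$. Then $P(g\one_{g>c})\le tc$, and $P(g^2\one_{g\le c})\le tc^2$ if $p\le2$.

(4) For any decomposition, $P(g\one_A)\le\|g_1\|_1+\sqrt{P(A)}\|g_2\|_2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cell}]
By scaling, take $b=1$. Let $X_i'$ be independent copies of the $X_i$, and put $V_i=g(X_i)-g(X_i')$. Since $P(g=0)\ge1/2$, we have $\Prob(|V_i|>x)\ge P(g>x)$ for all $x\ge0$. The $V_i$ are symmetric, so Khintchine's inequality gives
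\[
4n\,\E\big((\Pn-P)g\big)_+\ge\E\Big|\sum_iV_i\Big|
\gtrsim\E\Big(\sum_iV_i^2\Big)^{1/2}\ge\E\Big(\sum_ig(X_i)^2\Big)^{1/2}.
\]
It remains to bound the last expectation below. Let $N=\sum_i(g(X_i)^2\wedge1)$ and $\mu=\E N$. Then $\E N^2\le\mu+\mu^2$. If $\mu\ge1/4$, H\"older's inequality gives
\[
\E\sqrt N\ge\mu^{3/2}(\E N^2)^{-1/2}\ge\mu/\sqrt{1+\mu}\ge1/5 .
\]
If $\mu<1/4$, then $nP(g>1)<1/4$, and the hypothesis forces $nP(g\one_{g>1})\ge1/4$. The events on which exactly one $g(X_i)$ exceeds $1$ then give $\E\max_ig(X_i)\ge\frac34\,nP(g\one_{g>1})\ge3/16$.
\end{proof}

\end{document}
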